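\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Div{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),font=\upshape}

\title{Sharp Lagrangian estimates for Besov solutions\\ of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of the Navier-Stokes and Euler equations on $\T^d$ whose spatial increments are $O(|y|^\alpha)$ in $L^p_{t,x}$, with $2\le p\le\infty$. For $p=\infty$, Isett \cite{Ise23,Ise25} and Chang \cite{Cha26} showed that the velocity along a trajectory has H\"older exponent $\alpha/(1-\alpha)$. We prove that the same exponent holds in weak $L^{p(1-\alpha)}$, uniformly in the viscosity, if and only if $p(1-\alpha)>d/(d+1)$. In particular, Kolmogorov's bound on the third order structure function implies the upper bound in the Lagrangian $1/2$-law of Landau and Lifshitz, in weak $L^2$. For $p=\infty$ we find the optimal dependence on the waiting time, and a Zygmund estimate without logarithm at the integer exponents. Examples show that the estimates are sharp.
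\end{abstract}

\section{Introduction}

\subsection{Motivation and Statement}

Let $d\ge2$, $\nu\ge0$, $T<\infty$ and $\T^d=\R^d/(2\pi\Z)^d$. This paper concerns the particle paths of distributional solutions $u\in L^2((0,T)\times\T^d)$ of
\begin{equation}\label{NS}\tag{NS}
\partial_tu+\Div(u\otimes u)+\nabla P-\nu\Delta u=0,\qquad \Div u=0,
\end{equation}
with periodic pressure. No energy inequality is assumed.

According to Kolmogorov \cite{Kol41}, turbulent velocity increments over a distance $|y|$ have size $(\varepsilon|y|)^{1/3}$. Landau and Lifshitz \cite[\S33]{LL87} inferred that the velocity of a fluid particle changes by $(\varepsilon\tau)^{1/2}$ in time $\tau$. To state such an implication, let $\langle\cdot\rangle$ be the space-time average, and for $0<\alpha<1$ and $2\le p<\infty$ set
\begin{equation}
M=\sup_{y\ne0}|y|^{-\alpha}\big\langle|u(t,x+y)-u(t,x)|^p\big\rangle^{1/p}.
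\end{equation}
This is finite if $u\in L^p_tB^\alpha_{p,\infty}$. For $p=\infty$ we set $M=\|u\|_{L^\infty_t\dot C^\alpha_x}$. We assume $0<M<\infty$ and write
\[
\beta=\frac{\alpha}{1-\alpha},\qquad q=p(1-\alpha),\qquad N=\Big\lfloor\frac1{1-\alpha}\Big\rfloor,\qquad \sigma=\beta-\frac\alpha2,\qquad \tau_\nu=M^{-\frac2{1+\alpha}}\nu^{\frac{1-\alpha}{1+\alpha}}.
\]
We also write $\Delta_\tau f(t)=f(t+\tau)-f(t)$. Since $N$ is the least integer above $\beta$, regularity of order $\beta$ is measured by $\Delta_\tau^N$.

The known results concern $p=\infty$. Isett \cite{Ise23,Ise25} proved that trajectories of Euler flows are of class $C^{1/(1-\alpha)}$. Chang \cite[Theorem 1.2]{Cha26} proved this for $\nu>0$ and times $t\ge a\tau_\nu$. His constant is $C(1+a^{-m})M^{1/(1-\alpha)}$, where $m<\frac1{1-\alpha}\le m+1$, and there is a logarithmic loss when $\frac1{1-\alpha}\in\Z$. Our first result sharpens this theorem. Note that $\sigma<\beta\le m$.

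\begin{thm}\label{holder}
Let $u$ solve \eqref{NS} with $p=\infty$, and let $x(t)$ be any trajectory of $u$. Let $m$ be as above, $a>0$, and $B=(1+a^{-\sigma})M^{1/(1-\alpha)}$. The following hold whenever $\tau>0$ and all times involved lie in $(a\tau_\nu,T)$.
\begin{enumerate}
\item If $\frac1{1-\alpha}\notin\Z$, then $|\Delta_\tau x^{(m)}(t)|\le CB\tau^{\frac1{1-\alpha}-m}$.
\item If $\frac1{1-\alpha}\in\Z$, then $|\Delta^2_\tau x^{(m)}(t)|\le CB\tau$ and $|\Delta_\tau x^{(m)}(t)|\le CB\tau\big(1+\log_+\frac1{M\tau}\big)$.
\end{enumerate}
The constant $C$ depends only on $\alpha$ and $d$.
\end{thm}

Turbulence is intermittent. The exponent $1/3$ is observed for $p=3$, but not for large $p$ \cite{Fri95}. For this reason Drivas \cite[Section 7]{Dri26} asked for a Besov analogue of the estimate on trajectories. Our main theorem provides one.

By a \emph{flow} of $u$ we mean a random absolutely continuous path $X$ in $\T^d$ such that $\dot X=u(t,X)$ for a.e.\ $t$, and $X(t)$ is uniformly distributed for every $t$. A flow always exists, by the superposition principle \cite{AC14}. The classical and the DiPerna-Lions flows are examples when they are defined. Put $v(t)=u(t,X(t))$. We write $\Pr$ for the product of $dt/T$ and the law of $X$, and take Lagrangian norms and averages with respect to $\Pr$. Given $t_0\ge0$, we set $\Delta_\tau^Nv(t)=0$ unless $t_0<t<T-N\tau$.

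\begin{thm}\label{main}
Let $2\le p<\infty$ and $q=p(1-\alpha)>\frac d{d+1}$. For every solution of \eqref{NS}, every flow, and all $t_0\ge0$ and $\tau,\lambda>0$,
\begin{equation}\label{tail}
\Pr\{|\Delta^N_\tau v|>\lambda\}\le C\,\frac{M^p(\lambda\tau+\ell_0)^{\alpha p}}{\lambda^p},\qquad \ell_0=\sqrt{\nu(t_0+\tau)}\Big(\frac{\tau}{t_0+\tau}\Big)^{\frac1{1-\alpha}}.
\end{equation}
In particular, if $a>0$, $t_0\ge a\tau_\nu$ and $B=(1+a^{-\sigma})M^{1/(1-\alpha)}$, then
\begin{align}
\|\Delta_\tau^Nv\|_{L^{q,\infty}}&\le CB\tau^{\beta},\label{weak}\\
\big\langle|\Delta_\tau^Nv|^q\big\rangle&\le CB^q\tau^{\alpha p}\Big(1+\log_+\frac1{M\tau}\Big).\label{strong}
\end{align}
The constant $C$ depends only on $\alpha$, $p$ and $d$.
\end{thm}

The condition on $q$ is automatic if $\alpha\le\frac12$. For $p=3$, $\alpha=\frac13$ and $t_0=(\nu/\varepsilon)^{1/2}$, the theorem gives
\[
\big\langle|u(t,x+y)-u(t,x)|^3\big\rangle\le\varepsilon|y|\ \text{ for all }y\quad\Longrightarrow\quad\Pr\{|\Delta_\tau v|>\lambda\}\le\frac{C\varepsilon\tau}{\lambda^2}.
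\]
Hence $\langle|\Delta_\tau v|^s\rangle\le C_s(\varepsilon\tau)^{s/2}$ for $0<s<2$, and the same holds for $s=2$ up to a logarithm. In general, if $\zeta_p=\alpha p$ is the Eulerian exponent of order $p$, then \eqref{strong} says that the Lagrangian exponent of order $p-\zeta_p$ is at least $\zeta_p$. This is one half of the bridge relation predicted by the multifractal model \cite{Bor93,Sch06}. The other half fails for general solutions, since $v$ is constant in time for a steady shear flow of any roughness.

The estimates cannot be improved, in the following sense.

\begin{thm}\label{sharp}
Let $d\ge2$ and $0<\alpha<1$.
\begin{enumerate}
\item In Theorem \ref{holder} and in \eqref{weak}, $\sigma$ cannot be replaced by a smaller number.
\item There is an Euler solution in $L^\infty_tC^\alpha_x$ with a trajectory that is not $C^s$ on any interval, for any $s>\frac1{1-\alpha}$. If $\frac1{1-\alpha}=m+1$, its $m$-th derivative is not Lipschitz on any interval.
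\item For $2\le p<\infty$ there are a steady Euler solution with $M<\infty$, a flow, and $\tau_n\to0$ such that
\[
\|\Delta^N_{\tau_n}v\|_{L^{q,\infty}}\ge c\tau_n^\beta,\qquad\big\langle|\Delta^N_{\tau_n}v|^q\big\rangle\ge c\tau_n^{\alpha p}\log(1/\tau_n).
\]
\item If $2\le p<\infty$ and $q\le\frac d{d+1}$, then \eqref{weak} with $a=1$ is false for every $C$, even for smooth solutions.
\end{enumerate}
The improvements excluded by {\upshape(ii)--(iv)} also fail as estimates for smooth solutions that are uniform in $\nu>0$.
\end{thm}

Here is a heuristic for the exponents. An eddy that changes the velocity of a particle by $\lambda$ in time $\tau$ has size $\ell=\lambda\tau$. By Chebyshev's inequality, such eddies fill a fraction at most $M^p\ell^{\alpha p}\lambda^{-p}=M^p\tau^{\alpha p}\lambda^{-q}$ of space-time. An eddy also moves distant particles through its pressure gradient. This decays like $|x|^{-d-1}$, which is in $L^q$ at infinity exactly when $q>\frac d{d+1}$.

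\subsection{Strategy for the proof}

For $\nu=0$ and $\alpha<\frac12$ the heuristic is close to a proof. One mollifies $u$ at scale $\lambda\tau$, bounds the error in $L^p$, and bounds the derivative of the mollified velocity along $X$ in $L^{p/2}$. In general, the $N$-th material derivative has degree $N+1$ in $u$, and it is not controlled in $L^1$ if $p<N+1$. So we cannot simply replace $L^\infty$ by Lebesgue norms in the schemes of \cite{Ise23,Cha26}.

We keep Isett's idea of following the trajectories of the coarse scale velocity, but we argue along one trajectory at a time. We define a local turnover rate, and show that if it is small on average along a coarse trajectory, then the velocity there is close to a polynomial in time. Fast eddies elsewhere are treated as errors and are never differentiated. Chebyshev's inequality is applied only at the end. This way of obtaining weak type bounds from a local statement along a mollified flow goes back to Vasseur \cite{Vas10}; see also \cite{Yan20}.

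In the frame of a coarse trajectory, each Littlewood-Paley piece solves the ordinary heat equation with a small forcing term. Duhamel's formula then gains one time derivative, uniformly in $\nu$. This replaces the thin annulus lemma and the maximum principle of \cite{Cha26}. A related change of coordinates was used for transport-diffusion equations by Hmidi \cite{Hmi05}.

\subsection{Structure of the Paper}

Section \ref{sec:rate} introduces the local turnover rate. Section \ref{sec:tube} compares its averages along trajectories of different scales. In Section \ref{sec:setup} we state an induction scheme (Theorem \ref{scheme}) and deduce Theorems \ref{holder} and \ref{main} from it. The scheme is proved in Section \ref{sec:scheme}, and Theorem \ref{sharp} in Section \ref{sec:examples}. The Appendix contains a parabolic estimate and the proof of a lemma on polynomial approximation.

\section{Local Turnover Rate}\label{sec:rate}

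Until the end of Section \ref{sec:scheme} we assume $2\le p<\infty$ and $q>\frac d{d+1}$. The latter says that $1+d(\frac1q-1)_+<2$. Also $p/q<N+1$. We may therefore fix $\rho$ slightly above $1/q$, then $\eta>0$ small, and then $\mu$ slightly above $\frac1{N+1}$, so that
\begin{equation}\label{par}
\begin{gathered}
\rho p\le N+1,\qquad q+\eta<p,\qquad\kappa:=\rho(q+\eta)+d(\rho-1)_+<2,\\
N\mu<1<(N+1)\mu<\rho(q-2\eta),
\end{gathered}
\end{equation}
and
\begin{equation}\label{par2}
\rho(p+\eta)<N+1.
\end{equation}
Note that \eqref{par} implies $\rho>1/q$, $\mu p<q-2\eta$ and $(N+1)\mu<\kappa$. Condition \eqref{par2} is used only in Sections \ref{sec:pfmain} and \ref{sec:pfholder}.

Implicit constants depend only on $d,p,\alpha$ and these parameters. So does the exponent $A$, which may increase from line to line. The letter $D$ denotes a decay exponent that can be taken as large as needed.

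\subsection{Littlewood-Paley projections}

We regard functions on $\T^d$ as periodic functions on $\R^d$. Let $\hat\varphi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. With $\varphi_k=2^{kd}\varphi(2^k\cdot)$, set
\[
u_{\le k}=\varphi_k*u,\qquad u_k=u_{\le k}-u_{\le k-1},\qquad u_{>k}=u-u_{\le k}\qquad(k\in\Z).
\]
For $k<0$, $u_{\le k}$ is the spatial mean of $u$, which is constant in time. By the equation, each $u_{\le k}$ is absolutely continuous in time with values in smooth functions. The definition of $M$ gives
\begin{equation}\label{LP}
\langle|u_k|^p\rangle+\langle|u_{>k}|^p\rangle\lesssim M^p2^{-k\alpha p}.
\end{equation}

Write $[y]_k=1+2^k|y|$. If $f$ has spectrum in $|\xi|\le2^{k+1}$, then $\nabla^jf=\nabla^j\varphi_{k+1}*f$. So a bound $\|f(y)\|\le[y]_k^A$ for all $y$ implies $\|\nabla^jf(y)\|\lesssim_j2^{jk}[y]_k^A$. Here $\|\cdot\|$ may be the absolute value or a seminorm in the time variable. We use this without comment.

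\subsection{Definition and properties of the rate}

Let $\phi_k(y)=2^{kd}[y]_k^{-d-\eta}$, and define
\begin{equation}\label{g}
g_k=\sum_{i\in\Z}2^{-\eta|i-k|}\,2^{i\alpha p}\,\phi_{\min(i,k)}*|u_i|^p,\qquad\text{so that}\quad\langle g_k\rangle\lesssim M^p.
\end{equation}
This combines two standard devices, a frequency envelope and a maximal function of Peetre type. Fix a time $t_*\in(0,T)$ and two positive numbers $\delta,H$ with
\begin{equation}\label{H}
\delta\le1,\qquad H\ge\nu^{\frac{1-\alpha}2}t_*^{-\frac{1+\alpha}2}.
\end{equation}
No implicit constant will depend on $t_*,\delta,H$. The \emph{local turnover rate} $G_k(t,x)>0$ is defined by
\[
G_k^p=2^{kq}(\delta^{-p}g_k+H^p).
\]
The numbers $\delta$ and $H$ serve to capture the initial layer.

\begin{lemma}
For a.e.\ $t$ and all $l\le k$,
\begin{gather}
|u_k|\lesssim\delta2^{-k}G_k,\qquad G_k\ge\min\{\nu4^k,1/t_*\},\label{G1}\\
G_k(x+y)\le[y]_k^AG_k(x),\qquad G_l\le2^{-\mu(k-l)}G_k,\label{G2}\\
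G_k^p\le2^{(d+q+\eta)(k-l)}G_l^p,\qquad\phi_l*G_k^p\lesssim2^{(q+\eta)(k-l)}G_l^p,\label{G3}\\
|u_{\le l}(x+y)-u_{\le k}(x)|\lesssim\delta2^{-l}2^{-\mu(k-l)}[y]_l^AG_k(x),\label{G4}\\
(\phi_l*|u_{>l}|^2)^{1/2}\lesssim\delta2^{-l}G_l.\label{G5}
\end{gather}
\end{lemma}

\begin{proof}
Jensen's inequality and $u_k=\varphi_{k+1}*u_k$ give $|u_k|^p\lesssim\phi_k*|u_k|^p\le2^{-k\alpha p}g_k$. Also $G_k\ge H2^{k(1-\alpha)}\ge(\nu4^k)^{\frac{1-\alpha}2}t_*^{-\frac{1+\alpha}2}$. This proves \eqref{G1}.

Since $\phi_k(y)=2^{-k\eta}(2^{-k}+|y|)^{-d-\eta}$, for $l\le k$ we have
\[
\phi_k(x+y)\le[y]_k^{d+\eta}\phi_k(x),\qquad2^{-\eta(k-l)}\phi_l\le\phi_k\le2^{d(k-l)}\phi_l,\qquad\phi_l*\phi_k\lesssim\phi_l.
\]
For the last bound at a point $|x|\ge2^{-l}$, split $\int\phi_l(x-y)\phi_k(y)\,dy$ at $|y|=|x|/2$. Inserting these bounds in \eqref{g} gives
\[
g_k(x+y)\le[y]_k^{d+\eta}g_k(x),\qquad2^{-2\eta(k-l)}g_l\le g_k\le2^{(d+\eta)(k-l)}g_l,\qquad\phi_l*g_k\lesssim2^{\eta(k-l)}g_l.
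\]
As $\mu p<q-2\eta$, we obtain \eqref{G2} and \eqref{G3}.

Next, write
\begin{equation}\label{split}
u_{\le l}(x+y)-u_{\le k}(x)=\sum_{i\le l}\int_0^1y\cdot\nabla u_i(x+sy)\,ds-\sum_{l<i\le k}u_i(x).
\end{equation}
The terms are $\lesssim\delta|y|[y]_l^AG_i(x)$ and $\lesssim\delta2^{-i}G_i(x)$ respectively. Now \eqref{G4} follows from \eqref{G2} and $0<\mu<1$. Finally, the left side of \eqref{G5} is $\lesssim\delta\sum_{h>l}2^{-h}(\phi_l*G_h^p)^{1/p}$, and we conclude by \eqref{G3} and $q+\eta<p$.
\end{proof}

\section{Tube Lemma}\label{sec:tube}

For $x\in\R^d$, define the coarse trajectory $\gamma_k^x$ by
\[
\dot\gamma_k^x=u_{\le k}(t,\gamma_k^x),\qquad\gamma_k^x(t_*)=x.
\]
For each $t$, the map $x\mapsto\gamma_k^x(t)$ preserves volume. We use the time windows $J_\tau=[t_*-\tau,t_*]$, with $\tau$ in $\mathcal D=\{2^{-i}t_*:i\ge0\}$. Set
\begin{align}
\Gamma_k(x,\tau)&=\min\Big\{1,\ \tau^{p-1}\int_{J_\tau}G_k(t,\gamma_k^x(t))^p\,dt\Big\},\nonumber\\
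\epsilon_k(x,\tau)^{N+1}&=\sum_{l\le k}\ \sum_{\tau'\in\mathcal D,\,\tau'\ge\tau}\Big(2^{\mu(k-l)}\frac\tau{\tau'}\Big)^{N+1}\Gamma_l(x,\tau')^\rho.\label{eps}
\end{align}
One may think of $\epsilon_k(x,\tau)$ as a bound for the number of turnovers during $J_\tau$ in the tube of radius $2^{-k}$ around $\gamma_k^x$. By definition,
\begin{equation}\label{mono}
\epsilon_l(x,\tau')\le2^{-\mu(k-l)}\frac{\tau'}\tau\,\epsilon_k(x,\tau)\qquad(l\le k,\ \tau'\ge\tau).
\end{equation}
Since $\rho p\le N+1$, we have $\Gamma_k^{1/p}\le\Gamma_k^{\rho/(N+1)}\le\epsilon_k$. So if $\epsilon_k(x,\tau)<1$, then
\begin{equation}\label{avg}
\min\{\nu4^k,1/t_*\}\le\Big(\frac1\tau\int_{J_\tau}G_k(t,\gamma_k^x)^p\,dt\Big)^{1/p}\le\frac{\epsilon_k(x,\tau)}\tau.
\end{equation}

The next lemma controls thin tubes by a thick one. What matters is that the loss is $2^{\kappa j}$ with $\kappa<2$.

\begin{lemma}\label{tube}
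Let $\tau\in\mathcal D$, $h=k+j$ with $j\ge0$, and $R\ge1$. Write $\mathcal B_R=\{z:|z-x|\le R2^{-k}\}$ and $\zeta^z=\gamma_k^x-\gamma_h^z$.
\begin{enumerate}
\item $\epsilon_{k+1}(x,\tau)\lesssim\epsilon_k(x,\tau)$.
\item $2^{kd}\int_{\mathcal B_R}\epsilon_h(z,\tau)^{N+1}dz\lesssim R^A2^{\kappa j}\epsilon_k(x,\tau)^{N+1}$.
\item If $N\ge2$ and $\epsilon_k(x,\tau)<1$, then for every measurable $\mathcal S\subset\R^d$,
\[
2^{kd}\int_{\mathcal S}\tau\int_{J_\tau}\mathbf 1_{\{|\zeta^z|\le R2^{-k}\}}G_h(t,\gamma_h^z)^2\,dt\,dz\lesssim R^A2^{\kappa j}\epsilon_k(x,\tau)^{N+1}+2^{kd}|\mathcal S\cap\mathcal B_{2R}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_k(x,\tau)$, and suppose first that $\Gamma<1$. Put $Y=2^{(q+\eta)j}\Gamma$ and
\[
\mathfrak m(z)=\tau^{p-1}\int_{J_\tau}\mathbf 1_{\{|\zeta^z|\le2R2^{-k}\}}G_h(t,\gamma_h^z)^p\,dt.
\]
By \eqref{G2}, \eqref{G3} and preservation of volume,
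\begin{equation}\label{m}
\sup_{\R^d}\mathfrak m\lesssim R^A2^{dj}Y,\qquad2^{kd}\int_{\R^d}\mathfrak m\lesssim R^AY.
\end{equation}
In particular, if $\rho\ge1$,
\begin{equation}\label{mrho}
2^{kd}\int_{\R^d}\mathfrak m^\rho\lesssim R^A2^{d(\rho-1)j}Y^\rho=R^A2^{\kappa j}\Gamma^\rho.
\end{equation}

While $|\zeta^z|\le2R2^{-k}$, estimate \eqref{G4} gives
\[
|\dot\zeta^z|=|u_{\le k}(\gamma_h^z+\zeta^z)-u_{\le h}(\gamma_h^z)|\lesssim2^{-k}R^AG_h(\gamma_h^z).
\]
If $2^k|\zeta^z|$ takes both values $R$ and $2R$ on $J_\tau$, H\"older's inequality therefore gives $1\lesssim R^A\mathfrak m(z)^{1/p}$. Thus there are constants $c\le1$ and $A'$ with the following property. If $z$ lies outside $\mathcal Z=\{\mathfrak m\ge cR^{-A'}\}$ and $|\zeta^z|\le R2^{-k}$ at some time in $J_\tau$, then $|\zeta^z|\le2R2^{-k}$ on all of $J_\tau$.

Let $z\in\mathcal B_R$, and recall that $\zeta^z(t_*)=x-z$. If $z\notin\mathcal Z$, then $\Gamma_h(z,\tau)\le\mathfrak m(z)$. If $z\in\mathcal Z$, then $\Gamma_h(z,\tau)\le1\lesssim R^A\mathfrak m(z)$. We use \eqref{m}, together with \eqref{mrho} if $\rho\ge1$ and Jensen's inequality if $\rho<1$, to get
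\begin{equation}\label{Gam}
\sup_{\mathcal B_R}\Gamma_h(\cdot,\tau)\lesssim R^A2^{(d+q+\eta)j}\Gamma,\qquad2^{kd}\int_{\mathcal B_R}\Gamma_h(z,\tau)^\rho\,dz\lesssim R^A2^{\kappa j}\Gamma^\rho.
\end{equation}
Both bounds are trivial if $\Gamma=1$, so they hold for all $k,x,\tau$.

Part (i) follows from the first bound with $j=1$. For (ii), expand $\epsilon_h(z,\tau)^{N+1}$ by \eqref{eps}. In the terms with $l\le k$, use $\Gamma_l(z,\tau')\lesssim R^A\Gamma_l(x,\tau')$, which is the first bound with $j=0$. These terms contribute $\lesssim R^A2^{(N+1)\mu j}\epsilon_k(x,\tau)^{N+1}$. By the second bound, the terms with $k<l\le h$ contribute
\[
\lesssim R^A\sum_{k<l\le h}2^{(N+1)\mu(h-l)}2^{\kappa(l-k)}\epsilon_k(x,\tau)^{N+1}.
\]
Since $(N+1)\mu<\kappa$, this proves (ii).

In (iii) we have $\Gamma<1$, and the integrand of the $z$-integral is at most $\mathfrak m(z)^{2/p}$. For $z\notin\mathcal Z$ it is at most $1$, and it vanishes unless $z\in\mathcal B_{2R}$. This gives the last term. On $\mathcal Z$ we have $\mathfrak m^{2/p}\lesssim R^A\mathfrak m^{\max(\rho,1)}$. If $\rho\ge1$, we conclude by \eqref{mrho} and $\Gamma^\rho\le\epsilon_k^{N+1}$. If $\rho<1$, the contribution of $\mathcal Z$ is $\lesssim R^AY$. It is also $\lesssim R^AY^{2/p}$, by H\"older's inequality on the set $\{(t,z):|\zeta^z(t)|\le R2^{-k}\}$, which has measure $C\tau R^d2^{-kd}$. Now $N\ge2$ means $\alpha\ge\frac12$, so $2/p\le1/q<\rho$. Hence $\min\{Y,Y^{2/p}\}\le Y^\rho=2^{\kappa j}\Gamma^\rho$.
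\end{proof}

\section{Lagrangian estimates: Set up}\label{sec:setup}

\subsection{Polynomial Approximation}

Let $E_n(f;J)$ be the distance in $L^\infty(J)$ from $f$ to the polynomials of degree less than $n$. In particular $E_0$ is the norm. Let $E_n^1(f;J)$ be the same distance in $L^1(J,dt/|J|)$. These are seminorms, and $|\Delta_\tau^nf(t)|\le2^nE_n(f;[t,t+n\tau])$ for continuous $f$. We omit $J$ when it is $J_\tau$. For $0<e\le1$ define the norm
\[
\|f\|_{n,e}=\max_{0\le i\le n}e^{-i}E_i(f),
\]
which is nonincreasing in $e$. The following rules are proved in the Appendix.

\begin{lemma}\label{poly}
\begin{enumerate}
\item $\|fg\|_{n,e}\lesssim_n\|f\|_{n,e}\|g\|_{n,e}$, and $E_{n+1}(f)\le\tau E_n(\dot f)$.
\item Let $\zeta$ be a continuous path on $J_\tau$ with $\zeta(t_*)=y$, $|\zeta-y|\le r$, and $E_i(\zeta)\le C_0re^i$ for $1\le i\le n$. If $\Phi(t,\cdot)$ is smooth, with derivatives jointly continuous, then
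\[
\|\Phi(\cdot,\zeta(\cdot))\|_{n,e}\lesssim_{n,C_0}\max_{j\le n}\ \sup_{|y'-y|\le r}r^j\|\nabla^j\Phi(\cdot,y')\|_{n,e}.
\]
\end{enumerate}
\end{lemma}

\subsection{Induction Scheme}

\begin{thm}\label{scheme}
Assume \eqref{par} and \eqref{H}. There are constants $c_n\in(0,\frac14]$ and $A_n$ with the following property. Let $\tau\in\mathcal D$, $\epsilon_k(x,\tau)\le c_n$, $l\le k$ and $y\in\R^d$. Write
\[
\gamma=\gamma_k^x,\qquad e=2^{-\mu(k-l)}\epsilon_k(x,\tau),\qquad W_l(t,y)=u_{\le l}(t,\gamma(t)+y)-\dot\gamma(t).
\]
For $0\le n\le N$,
\begin{equation}\tag{M1}\label{M1}
\|u_l(\cdot,\gamma+y)\|_{n,e}\lesssim\delta2^{-l}\tau^{-1}e\,[y]_l^{A_n}.
\end{equation}
For $0\le n\le N-1$,
\begin{equation}\tag{M2}\label{M2}
\|W_l(\cdot,y)\|_{n,e}\lesssim\delta2^{-l}\tau^{-1}e\,[y]_l^{A_n}.
\end{equation}
For $0\le n\le N-1$, if $\tilde e=e[y]_l^{A_n}\le c_n$, then $\zeta=\gamma_l^{x+y}-\gamma$ satisfies
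\begin{equation}\tag{M3}\label{M3}
|\zeta-y|\le2^{-l}\ \text{on }J_\tau,\qquad\|\dot\zeta\|_{n,\tilde e}\lesssim\delta2^{-l}\tau^{-1}\tilde e,\qquad E_i(\zeta)\lesssim2^{-l}\tilde e^{\,i}\quad(1\le i\le n+1).
\end{equation}
\end{thm}

We postpone the proof to Section \ref{sec:scheme}. First we pass from coarse trajectories to true ones.

\begin{lemma}\label{true}
There is $c_*>0$ such that the following holds. Let $\epsilon=\epsilon_K(x,\tau)\le c_*$. Let $X$ be a trajectory of $u$ on $J=[t_1,t_*]\subset J_\tau$, with $X(t_*)=x$ and $\int_J|u_{>K}(t,X)|\,dt\le2^{-K-1}$. Then
\[
\sup_J|u_{\le K}(t,X)-\dot\gamma_K^x|+E_N\big(u_{\le K}(\cdot,X);J\big)\lesssim\delta2^{-K}\tau^{-1}\epsilon.
\]
\end{lemma}

\begin{proof}
The difference $Z=X-\gamma_K^x$ solves $\dot Z=W_K(t,Z)+u_{>K}(t,X)$ with $Z(t_*)=0$. By \eqref{M2}, $|W_K(t,y)|\lesssim\delta2^{-K}\tau^{-1}\epsilon$ for $|y|\le2^{-K}$. For small $c_*$, a continuity argument gives $|Z|\le2^{-K}$ on $J$. This bounds the first term, which is $\sup_J|W_K(t,Z)|$. Since the mean of $u$ is constant, \eqref{M1} with $n=N$ gives
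\[
E_N(\dot\gamma_K^x)\le\sum_{l\le K}E_N(u_l(\cdot,\gamma_K^x))\lesssim\delta\tau^{-1}\epsilon^{N+1}\sum_{l\le K}2^{-l}2^{-(N+1)\mu(K-l)}\lesssim\delta2^{-K}\tau^{-1}\epsilon,
\]
because $(N+1)\mu>1$. The bound for the second term follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:pfmain}

Let $\ell=\lambda\tau+\ell_0$, and let $b\in(0,1)$ be a small constant. Choose
\[
K\in\Z\ \text{ with }\ \frac b2<2^K\ell\le b,\qquad\delta=2^K\lambda\tau,\qquad H=\ell^{1-\alpha}/\tau.
\]
For $t\in(t_0,T-N\tau)$ put $t_*=t+N\tau$ and $x=X(t_*)$, and take $\tau_*\in\mathcal D$ with $N\tau\le\tau_*<2N\tau$. Condition \eqref{H} holds, since $\delta\le b$ and $H\ge\ell_0^{1-\alpha}/\tau=\nu^{\frac{1-\alpha}2}(t_0+\tau)^{-\frac{1+\alpha}2}$. Define
\[
\Lambda(t_*,x)=\sum_{l\le K}\sum_{i\ge0}2^{-\eta(i+K-l)}\frac1{2^i\tau}\int_{(t_*-2^{i+1}N\tau)_+}^{t_*}g_l(s,\gamma_l^x(s))\,ds.
\]
Preservation of volume, Fubini's theorem and \eqref{g} give $\langle\Lambda\rangle\lesssim M^p$. Consider the three conditions
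\begin{equation}\label{good}
\Lambda(t_*,x)\le b^q\lambda^p2^{K\alpha p},\qquad\int_t^{t_*}|u_{>K}(s,X(s))|\,ds\le\frac{\lambda\tau}2,\qquad\max_{0\le i\le N}|u_{>K}(t+i\tau,X(t+i\tau))|\le\frac\lambda{2^{N+1}}.
\end{equation}
Each $X(s)$ is uniformly distributed. So by \eqref{LP} and Chebyshev's inequality, \eqref{good} fails with probability at most $C_bM^p\ell^{\alpha p}\lambda^{-p}$. To prove \eqref{tail}, it remains to show that \eqref{good} implies $|\Delta_\tau^Nv(t)|\le\lambda$.

We have $\tau^p2^{Kq}H^p\le b^q$ and $\tau^p2^{Kq}\delta^{-p}=\lambda^{-p}2^{-K\alpha p}$. The first condition therefore gives
\[
\Gamma_l(x,2^i\tau_*)\lesssim b^q\,2^{(p+\eta)i}\,2^{-(q-\eta)(K-l)}\qquad(l\le K,\ i\ge0,\ 2^i\tau_*\le t_*).
\]
By \eqref{par} and \eqref{par2}, both sums in \eqref{eps} converge geometrically, and $\epsilon_K(x,\tau_*)^{N+1}\lesssim b^{q\rho}$. For small $b$, Lemma \ref{true} applies on $[t,t_*]$, by the second condition and $\lambda\tau\le2^{-K}$. Since $\delta2^{-K}/\tau=\lambda$, the lemma and the third condition give
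\[
|\Delta_\tau^Nv(t)|\le Cb^{q\rho/(N+1)}\lambda+\lambda/2.
\]
Here $C$ does not depend on $b$. Fixing $b$ small proves \eqref{tail}.

If $t_0\ge a\tau_\nu$, then $M\ell_0^\alpha=M\nu^{\alpha/2}(t_0+\tau)^{-\sigma}\tau^\beta\le B\tau^\beta$. So the right side of \eqref{tail} is $\lesssim(B\tau^\beta/\lambda)^q+(B\tau^\beta/\lambda)^p$. Probabilities are at most $1$, and \eqref{weak} follows. Finally, \eqref{LP} with $k=-1$ gives $\langle|\Delta_\tau^Nv|^p\rangle\lesssim M^p$. Thus
\[
\Pr\{|\Delta_\tau^Nv|>\lambda\}\lesssim\min\{1,(B\tau^\beta/\lambda)^q,(M/\lambda)^p\}.
\]
Integrating against $\lambda^{q-1}d\lambda$ and using $B\tau^\beta\ge M(M\tau)^\beta$, we obtain \eqref{strong}.\qed

\subsection{Proof of Theorem \ref{holder}}\label{sec:pfholder}

Now $M$ is the H\"older seminorm. The series $\sum u_k$ converges uniformly, so $u$ and $v=x'$ are continuous. We use the preceding results with the auxiliary exponent $p=N+1$, for which $q>1$. Fix $t_*\in(a\tau_\nu,T)$, abbreviate $x(t_*)$ to $x$, and take
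\[
H=\max\big\{M,\nu^{\frac{1-\alpha}2}t_*^{-\frac{1+\alpha}2}\big\},\qquad\delta=M/H.
\]
Then $MH^\beta\le B$. Since $g_k\lesssim M^p$ everywhere, $G_k\lesssim H2^{k(1-\alpha)}$. Summing \eqref{eps} gives
\begin{equation}\label{epsH}
\epsilon_k(x,\tau)^{N+1}\lesssim(\tau H2^{k(1-\alpha)})^{\rho p}.
\end{equation}
For $\tau\in\mathcal D$, let $K$ be the largest integer with $\tau H2^{K(1-\alpha)}\le b$, where $b$ is a small constant. Then $|u_{>K}|\lesssim M2^{-K\alpha}\le b\delta2^{-K}/\tau$, so Lemma \ref{true} applies on $J_\tau$. As $\delta2^{-K}/\tau\sim MH^\beta\tau^\beta$, we get
\begin{equation}\label{camp}
\sup_{J_\tau}|v-\dot\gamma_K^x|+E_N(v;J_\tau)\lesssim B\tau^\beta.
\end{equation}

Let $\omega_r(f,s)$ be the supremum of $|\Delta_\tau^rf|$ over $\tau\le s$, on a given compact subinterval of $(a\tau_\nu,T)$. Since $t_*$ is arbitrary, \eqref{camp} gives $\omega_N(v,s)\lesssim Bs^\beta$. We recall a classical inequality \cite[Chapter 6, \S3]{DL93}. If $f$ is continuous, $0\le j<r$, and the integral below is finite, then $f\in C^j$ and
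\begin{equation}\label{JS}
\omega_{r-j}(f^{(j)},\tau)\le C_r\int_0^\tau\omega_r(f,s)\,s^{-j-1}ds.
\end{equation}
With $r=N$ and $j=m-1$, this proves (i), where $N=m$. It also proves the first bound in (ii), where $N=m+1$ and $\beta=m$.

For the second bound in (ii), let $L(\tau)=1+\log_+\frac1{M\tau}$. By \eqref{JS} with $r=m$, it suffices to show that
\begin{equation}\label{log}
E_m(v;J_\tau)\lesssim B\tau^mL(\tau)\qquad(\tau\in\mathcal D).
\end{equation}
If $M\tau\ge1$, this follows from $E_1(v)\lesssim M$.

If $\tau=t_*$, we change the parameters and take $\rho=1$. Since $q=\frac{N+1}N\in(1,2)$, we can still satisfy \eqref{par}. There is no sum over $\tau'$ in \eqref{eps}, so \eqref{epsH} and \eqref{camp} hold without \eqref{par2}. Now \eqref{epsH} reads $\epsilon_k\lesssim t_*H2^{k/(m+1)}$. By \eqref{M3} with $n=m$ and $y=0$,
\[
E_m(\dot\gamma_{k-1}^x-\dot\gamma_k^x)\lesssim\delta2^{-k}t_*^{-1}\epsilon_k^{m+1}\lesssim Bt_*^m\qquad(k\le K).
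\]
We sum over $0\le k\le K$. There are $\lesssim L(t_*)$ terms, and $\dot\gamma_k^x$ is constant for $k<0$. Together with \eqref{camp}, this gives \eqref{log}.

For any other $\tau$, let $S$ be the smallest element of $\mathcal D$ above $\tau$ that is covered by these two cases. Then $MS\le2$. Consider the coefficient of $t^m$ in a best approximation to $v$ of degree at most $m$. On $J_S$ it is $O(BL(S))$. By \eqref{camp}, it changes by $O(B)$ each time the window is halved. On $J_\tau$ it is therefore $O(BL(S)+B\log(S/\tau))=O(BL(\tau))$. This proves \eqref{log}.\qed

\section{Proof of Theorem \ref{scheme}}\label{sec:scheme}

We first prove \eqref{M1} for $n=0$. For $n\le N-1$, we then show that \eqref{M1} implies \eqref{M2} and \eqref{M3} at the same order, and that the three together imply \eqref{M1} at order $n+1$. At each step we may decrease $c_n$ and increase $A_n$.

\subsection{The Moving Frame}

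Let $\gamma=\gamma_k^x$, $w(t,y)=u(t,\gamma(t)+y)-\dot\gamma(t)$, and $f_l(t,y)=u_l(t,\gamma(t)+y)$. Let $\mathbb P$ be the Leray projection, and let $\Psi_l$ be the kernel of the $l$-th Littlewood-Paley piece of $-\mathbb P\Div$. Then $\Psi_l=2^{l(d+1)}\Psi_0(2^l\cdot)$ with $\Psi_0$ Schwartz. For a constant vector $c$ we have $\Div((u-c)\otimes(u-c))=\Div(u\otimes u)-c\cdot\nabla u$. Hence
\begin{equation}\label{heat}
\partial_tf_l-\nu\Delta f_l=F_l:=\Psi_l*(w\otimes w).
\end{equation}
For $l\le k$, write $w=W_l+u_{>l}(t,\gamma+\cdot)$, and use $|\Psi_l(y-y')|\lesssim2^{l(d+1)}[y]_l^D[y']_l^{-D}$. From \eqref{G1}, \eqref{G2}, \eqref{G4} and \eqref{G5} we obtain
\begin{equation}\label{crude}
|f_l(t,y)|\lesssim\delta2^{-l}[y]_l^A\,2^{-\mu(k-l)}G_k(t,\gamma),\qquad|F_l(t,y)|\lesssim\delta2^{-l}[y]_l^A\big(2^{-\mu(k-l)}G_k(t,\gamma)\big)^2.
\end{equation}

\textit{Estimate} \eqref{M1} \textit{for $n=0$}: Let $S=\min\{2\tau,t_*\}$. By \eqref{mono}, \eqref{avg} and \eqref{crude},
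\[
E_0^1(f_l(\cdot,y);J_S)+\tau E_0^1(F_l(\cdot,y);J_S)\lesssim\delta2^{-l}\tau^{-1}e[y]_l^A.
\]
If $S=\tau=t_*$, then \eqref{avg} forces $\nu4^kS\le1$. So Lemma \ref{parabolic}(i) applies in both cases and gives the estimate.

\subsection{M2 and M3}

\textit{Estimate} \eqref{M2}: We apply \eqref{M1} to each term of \eqref{split}, evaluated at $\gamma(t)$. For $r\le n$,
\[
E_r(W_l(\cdot,y))\lesssim\delta\tau^{-1}e^{r+1}\Big(|y|[y]_l^A\sum_{i\le l}2^{(r+1)\mu(i-l)}+\sum_{i>l}2^{-i}2^{(r+1)\mu(i-l)}\Big).
\]
Since $(r+1)\mu\le N\mu<1$, the bracket is $\lesssim2^{-l}[y]_l^{A+1}$.

\textit{Estimate} \eqref{M3}: The path $\zeta$ solves $\dot\zeta=W_l(t,\zeta)$ with $\zeta(t_*)=y$. While $|\zeta-y|\le2^{-l}$, \eqref{M2} gives $|\dot\zeta|\lesssim\delta2^{-l}\tau^{-1}\tilde e$. For small $c_n$, both bounds therefore hold on all of $J_\tau$. Suppose that $r\le n$ and $E_i(\zeta)\lesssim2^{-l}\tilde e^{\,i}$ for $1\le i\le r$. Lemma \ref{poly}(ii) and \eqref{M2} give $\|\dot\zeta\|_{r,\tilde e}\lesssim\delta2^{-l}\tau^{-1}\tilde e$. Hence $E_{r+1}(\zeta)\le\tau E_r(\dot\zeta)\lesssim2^{-l}\tilde e^{\,r+1}$. Induction on $r$ completes the proof.

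\subsection{Forcing Term Estimates}

\begin{lemma}\label{forcing}
Let $n\le N-1$, and assume \eqref{M1}--\eqref{M3} at order $n$. If $\epsilon=\epsilon_k(x,\tau)\le c_n$, then in the frame of $\gamma_k^x$,
\[
E_r^1(F_{k-3}(\cdot,y))\lesssim\delta2^{-k}\tau^{-2}\epsilon^{r+2}[y]_k^A\qquad(0\le r\le n).
\]
\end{lemma}

\begin{proof}
The case $r=0$ follows from \eqref{crude} and \eqref{avg}. So let $1\le r\le n$; in particular $N\ge2$. Write $\Psi=\Psi_{k-3}$, and telescope:
\[
w\otimes w=W_k\otimes W_k+\sum_{h>k}(w_h\otimes w_{\le h}+w_{\le h-1}\otimes w_h).
\]
The series converges in $L^1_{t,y}$ on the torus. For $h>k$, a product of $w_h$ and $w_{\le h-3}$ has spectrum in $|\xi|\ge2^{k-1}$, so convolution with $\Psi$ annihilates it. Thus $F_{k-3}$ is the sum of $\Psi*(W_k\otimes W_k)$ and of the terms
\[
I_h=\Psi*(w_h\otimes w_{h'}),\qquad h=k+j>k,\quad h-2\le h'\le h,
\]
together with terms in which the two factors are exchanged. The low frequency term satisfies the claim by \eqref{M2} and Lemma \ref{poly}(i). Since $\kappa<2$, it suffices to prove
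\begin{equation}\label{HH}
E_r^1(I_h(\cdot,y))\lesssim2^{(\kappa-2)j}\,\delta2^{-k}\tau^{-2}\epsilon^{r+2}[y]_k^A.
\end{equation}

We change variables along the flow of $u_{\le h}$. With $\zeta^z=\gamma_k^x-\gamma_h^z$,
\[
I_h(t,y)=\int_{\R^d}\Psi(y+\zeta^z(t))\,(u_h\otimes u_{h'})(t,\gamma_h^z(t))\,dz.
\]
Put $e(z)=[x-z]_k^{A_n}\epsilon_h(z,\tau)$ and $\mathcal S=\{z:e(z)>c_n\}$.

\textit{Labels outside $\mathcal S$.} Here the induction hypothesis applies in the frame of $\gamma_h^z$. By \eqref{M1} and Lemma \ref{poly}(i),
\[
\|(u_h\otimes u_{h'})(\cdot,\gamma_h^z)\|_{r,e(z)}\lesssim\delta4^{-h}\tau^{-2}e(z)^2.
\]
The path $\zeta^z$ is the one in \eqref{M3}, with $(k,l,x,y)$ replaced by $(h,k,z,x-z)$, and the corresponding $\tilde e$ is at most $e(z)$. So Lemma \ref{poly}(ii) gives
\[
\|\Psi(y+\zeta^z)\|_{r,e(z)}\lesssim2^{k(d+1)}[y]_k^D[x-z]_k^{-D}.
\]
The contribution of these labels to $E_r^1(I_h)$ is therefore
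\[
\lesssim4^{-j}\delta2^{-k}\tau^{-2}[y]_k^D\int_{\R^d}2^{kd}[x-z]_k^{-D}e(z)^{r+2}dz.
\]
Recall that $r+2\le N+1$. We apply H\"older's inequality, and then Lemma \ref{tube}(ii) on dyadic shells. For large $D$, the integral is $\lesssim(2^{\kappa j}\epsilon^{N+1})^{\frac{r+2}{N+1}}\le2^{\kappa j}\epsilon^{r+2}$, as required.

\textit{Labels in $\mathcal S$.} Here we only use $E_r^1\le E_0^1$ and $|u_h\otimes u_{h'}|\lesssim\delta4^{-h}G_h^2$. The contribution is
\[
\lesssim4^{-j}\delta2^{-k}\tau^{-2}[y]_k^D\sum_{R=1,2,4,\dots}R^{-D}\,2^{kd}\int_{\mathcal S}\tau\int_{J_\tau}\mathbf 1_{\{|\zeta^z|\le R2^{-k}\}}G_h(t,\gamma_h^z)^2\,dt\,dz.
\]
By Chebyshev's inequality and Lemma \ref{tube}(ii), $2^{kd}|\mathcal S\cap\mathcal B_{2R}|\lesssim R^A2^{\kappa j}\epsilon^{N+1}$. For large $D$, Lemma \ref{tube}(iii) then bounds the sum over $R$ by $C2^{\kappa j}\epsilon^{N+1}\le C2^{\kappa j}\epsilon^{r+2}$. This proves \eqref{HH}.
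\end{proof}

\subsection{Closing the Induction}

Let $n\le N-1$, and assume \eqref{M1}--\eqref{M3} at order $n$. We prove \eqref{M1} at order $n+1$.

\textit{The case $l=k-3$.} Suppose that $\epsilon=\epsilon_k(x,\tau)\le c_n/2$. Put $\omega=\epsilon/\tau$, and let $S$ be the largest element of $\mathcal D$ with $\omega S\le c_n$. For $\tau'\in\mathcal D$ with $\tau\le\tau'\le S$, \eqref{mono} gives $\epsilon_k(x,\tau')\le\omega\tau'\le c_n$. By \eqref{M1} and Lemma \ref{forcing},
\[
E_0(f_l(\cdot,y);J_S)\lesssim\delta2^{-k}\omega[y]_k^A,\qquad E_r^1(F_l(\cdot,y);J_{\tau'})\lesssim\delta2^{-k}\omega^2(\omega\tau')^r[y]_k^A\quad(r\le n).
\]
We check the other hypotheses of Lemma \ref{parabolic}(ii). If $S<t_*$, then maximality gives $S\ge2\tau$ and $1/S\le2\omega/c_n$. If $S=t_*$, then \eqref{avg} gives $\min\{\nu4^k,1/S\}\le\omega$, and this forces $\nu4^kS\le1$ when $S=\tau$. The lemma yields $E_{n+1}(f_l(\cdot,y))\lesssim\delta2^{-k}\omega\,\epsilon^{n+1}[y]_k^A$. Together with the lower orders, this is
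\begin{equation}\label{diag}
\|u_{k-3}(\cdot,\gamma_k^x+y)\|_{n+1,\epsilon}\lesssim\delta2^{-k}\tau^{-1}\epsilon[y]_k^A.
\end{equation}

\textit{The general case.} Let $l\le k$ and $\epsilon_k(x,\tau)\le c_{n+1}$. By Lemma \ref{tube}(i) and \eqref{mono}, $\epsilon_{l+3}(x,\tau)\lesssim\epsilon_l(x,\tau)\le e$. For small $c_{n+1}$ we may use \eqref{diag} with $l+3$ in place of $k$, and so
\[
\|u_l(\cdot,\gamma_{l+3}^x+y)\|_{n+1,e}\lesssim\delta2^{-l}\tau^{-1}e[y]_l^A.
\]
Let $\zeta=\gamma_k^x-\gamma_{l+3}^x$. We apply \eqref{M3} with $y=0$, in the frame of whichever of these two trajectories has the larger index. It gives $|\zeta|\le2^{-l}$ and $E_i(\zeta)\lesssim2^{-l}e^i$ for $1\le i\le n+1$. Now Lemma \ref{poly}(ii), applied to $\Phi(t,y')=u_l(t,\gamma_{l+3}^x(t)+y+y')$, gives \eqref{M1} at order $n+1$.\qed

\section{Proof of Theorem \ref{sharp}}\label{sec:examples}

We use two standard facts. First, suppose that $u=\sum_ru^r$, where $r$ runs over distinct powers of $2$, and
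\begin{equation}\label{layers}
\|u^r\|_{L^p}+r\|\nabla u^r\|_{L^p}\lesssim r^\alpha.
\end{equation}
Then $\|u(\cdot+y)-u\|_{L^p}\lesssim\sum_rr^{\alpha-1}\min\{r,|y|\}\lesssim|y|^\alpha$.

Second, the $H^s$ energy estimate gives the following stability statement for integers $s>\frac d2+1$ (see \cite[Chapter 3]{MB02}). Let $\tilde u$ be divergence-free and bounded in $C([0,T];H^{s+2})$, and let it solve the Euler equations with a force $f$. If $\nu+\|f\|_{L^1_tH^s}$ is small, the solution of \eqref{NS} with the same initial data exists on $[0,T]$, and differs from $\tilde u$ by $O(\nu+\|f\|_{L^1_tH^s})$ in $C_tH^s$. The constants are uniform over tori of side at least $2\pi$.

In particular, smooth Euler solutions are smooth limits of viscous solutions, along which $\tau_\nu\to0$. The examples for (ii)--(iv) are smooth, or are limits of smooth partial sums that solve the Euler equations with bounded $M$. This gives the last sentence of the theorem. The examples for (i)--(iii) are planar, and are extended trivially when $d\ge3$.

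\subsection{The Waiting Time}

Take $\nu=t_0=\tau=1$, $T=N+3$, and $u=(be^{-t}\sin x_2,0)$ with $b\to0$. Then $M\sim b$, and $t_0=a\tau_\nu$ for $a=M^{2/(1+\alpha)}\to0$. The left side of \eqref{weak} is comparable to $b$. So are the left sides in Theorem \ref{holder}, for $x_2=\pi/2$. On the other hand, $a^{-s}M^{1/(1-\alpha)}=M^{1+2(\sigma-s)/(1+\alpha)}=o(b)$ if $s<\sigma$. This proves (i).

\subsection{Nested Vortices}

Identify $\R^2$ with $\mathbb C$. Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Crouseilles and Faou \cite{CF12} inserted radial vortices in regions where a flow is a translation. We insert them, repeatedly, in regions where it is a rigid rotation. For $j\ge0$ let $r_j=8^{-j}$ and $\omega_j=r_j^{\alpha-1}$, and let $\omega_{-1}=0$. Define
\[
z_j(t)=\frac14\sum_{0\le k<j}r_ke^{i\omega_kt},\qquad u^{(n)}(t,z)=\sum_{j=0}^ni(\omega_j-\omega_{j-1})\,\chi\Big(\frac{|z-z_j|}{r_j}\Big)(z-z_j).
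\]
The disc $|z-z_{j+1}|\le r_{j+1}$ lies inside the disc $D_j=\{|z-z_j|<r_j/2\}$. By induction, on $D_n$ we have
\[
u^{(n)}=\dot z_n+i\omega_n(z-z_n)=\dot z_{n+1}+i\omega_n(z-z_{n+1}).
\]
So on $D_n$ the vorticity of $u^{(n+1)}$ is a fixed function of $|z-z_{n+1}|$, and $u^{(n+1)}-\dot z_{n+1}$ is tangent to the circles around $z_{n+1}$. Hence the vorticity equation holds on $D_n$. Outside a compact subset of $D_n$ we have $u^{(n+1)}=u^{(n)}$. The field $u^{(0)}$ is a steady solution, and every $u^{(n)}$ has mean zero. By induction, every $u^{(n)}$ solves the Euler equations on $\T^2$.

By \eqref{layers}, the $u^{(n)}$ are bounded in $L^\infty_tC^\alpha_x$, and they converge uniformly to a solution $u$. Since $z_{n+1}$ is a trajectory of $u^{(n)}$, the Weierstrass function
\[
x(t)=\frac14\sum_{j\ge0}\omega_j^{-1/(1-\alpha)}e^{i\omega_jt}
\]
is a trajectory of $u$. For any test function $\psi$ with integral $1$, lacunarity gives
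\[
\int x(t)\psi(t)e^{-i\omega_jt}\,dt=\big(\tfrac14+o(1)\big)\,\omega_j^{-1/(1-\alpha)}.
\]
If $x$ were $C^s$ near the support of $\psi$ with $s>\frac1{1-\alpha}$, the integral would be $o(\omega_j^{-1/(1-\alpha)})$. By the Riemann-Lebesgue lemma, the same would hold if $\frac1{1-\alpha}=m+1$ and $x^{(m)}$ were Lipschitz there. This proves (ii).

\subsection{Vortices with a Common Period}

Choose $\tau_n\to0$ so that the intervals $I_n=[\tau_n^{p/(q+1)},\tau_n^{p/(q+2)}]$ are disjoint and contained in $(0,\frac14]$. For each power of two $r\in I_n$, let $n_r=\lceil\tau_n^pr^{-q-2}\rceil$. Then $n_rr^2\le2\tau_n^pr^{-q}\le2r$, so $\sum_rn_rr^2\le1$. We can therefore choose disjoint dyadic squares in $\T^2$, with $n_r$ of side $2\pi r$ for each $r$. At the center $c$ of each square place the steady vortex
\[
i\pi\tau_n^{-1}\chi(|z-c|/r)(z-c).
\]
The sum $u^r$ of the vortices of size $r$ satisfies \eqref{layers}, since $n_rr^2(r/\tau_n)^p\le2r^{\alpha p}$. The supports are disjoint, so $u=\sum u^r$ is a steady Euler solution with $M<\infty$. Rotation along the circles defines a flow.

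Particles with $r/4<|z-c|<r/2$ make half a turn in time $\tau_n$. For them $|\Delta_{\tau_n}^Nv|=2^N|v|\ge r/\tau_n$. Each $r\in I_n$ thus contributes at least a constant times $n_rr^2(r/\tau_n)^q\ge\tau_n^{\alpha p}$ to the $q$-th moment. One such $r$ gives the lower bound for the weak norm. There are $\sim\log(1/\tau_n)$ of them, which proves (iii).

\subsection{The Pressure Tail}

Let $q\le\frac d{d+1}$. We prove (iv) in three steps.

\textit{Step 1. An unsteady eddy.} We claim that there is a divergence-free $U_0\in C_c^\infty(\R^d)$ whose local Euler solution $U$ satisfies $Q^{(N-1)}(0)\ne0$, where $Q(t)=\int(U_1^2-U_2^2)\,dx$. Substitute $\partial_tU=-\mathbb P\Div(U\otimes U)$ repeatedly. This shows that $Q^{(N-1)}(0)=\mathcal Q_d(U_0)$ is a continuous homogeneous polynomial of degree $N+1$ on the divergence-free fields in $H^s(\R^d)$, for large $s$. By density, it suffices to show that $\mathcal Q_d\not\equiv0$.

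Suppose that $\mathcal Q_2\equiv0$. Planar $H^s$ solutions are global and conserve energy. So $Q$ is a bounded polynomial, hence constant, along every solution. Let $\Omega$ be the initial vorticity and $\mathfrak a(\xi)=(\xi_2^2-\xi_1^2)/|\xi|^4$. Symmetrizing the vorticity equation in Fourier variables shows that $Q'(0)$ is a nonzero multiple of
\[
\int_{\xi^1+\xi^2+\xi^3=0}(\xi^1\wedge\xi^2)\sum_{\rm cyclic}\mathfrak a(\xi^3)\big(|\xi^1|^{-2}-|\xi^2|^{-2}\big)\ \hat\Omega(\xi^1)\hat\Omega(\xi^2)\hat\Omega(\xi^3).
\]
The symbol is even and symmetric. It equals $-1$ at the triad $(1,0),(0,1),(-1,-1)$. Take $\hat\Omega\ge0$ even, smooth, and concentrated near these three points and their negatives. Only this triad and its negative contribute, so $Q'(0)\ne0$. This is a contradiction.

For $d\ge3$, take a planar field $V$ with $\mathcal Q_2(V)\ne0$, a nonzero bump function $\psi\ge0$ on $\R^{d-2}$, and $U_0(x',x'')=\psi(x''/L)(V(x'),0)$. After rescaling $x''$, the symbol of $\mathbb P\Div$ is evaluated at $(\xi',\xi''/L)$. As $L\to\infty$, these operators $H^s\to H^{s-1}$ converge strongly to the one with symbol evaluated at $(\xi',0)$. Hence $L^{2-d}\mathcal Q_d(U_0)\to\mathcal Q_2(V)\int\psi^{N+1}\ne0$. This proves the claim.

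\textit{Step 2. Its far field.} The following expansion is classical; compare \cite{DS94}. The vorticity of $U$ keeps compact support and mean zero, so $|\nabla^jU|\lesssim_j(1+|x|)^{-d-j}$. Let $\mathcal N$ be the fundamental solution of $-\Delta$. Expanding the kernel in $P=\partial_i\partial_j\mathcal N*(U_iU_j)$ and integrating the equation in time, we find
\[
U(t,x)=-\Theta_{ij}(t)\,\nabla\partial_i\partial_j\mathcal N(x)+O(|x|^{-d-2}),\qquad\Theta_{ij}(t)=\int_0^t\!\!\int U_iU_j\,dx\,ds.
\]
Both $U$ and $\partial_tU$ are harmonic for large $x$. So $U$, $\nabla P$ and their spatial derivatives are $O(|x|^{-d-1})$. A particle starting at a distant point $x$ moves by $O(|x|^{-d-1})$, and its velocity $v_U(t,x)$ has the same expansion.

For a symmetric matrix $\Theta$, the homogeneous field $\Theta_{ij}\nabla\partial_i\partial_j\mathcal N$ vanishes identically away from $0$ only if $\Theta$ is a multiple of the identity. Take $T$ small and $t_0=\tau=T/(N+2)$. By Step 1, $\Delta_\tau^N(\Theta_{11}-\Theta_{22})\ne0$ on $[\tau,2\tau]$. Hence there is $\lambda_0\in(0,1]$ such that
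\begin{equation}\label{far}
\big|\{(t,x)\in(\tau,2\tau)\times\R^d:|\Delta_\tau^Nv_U|>\lambda\}\big|\gtrsim\lambda^{-\frac d{d+1}}\ge\lambda^{-q}\qquad(0<\lambda\le\lambda_0).
\end{equation}

\textit{Step 3. Many scales.} Fix $n\ge1$. Implicit constants may now depend on $U$ and $T$, but not on $n$. For $r=2^{-1},\dots,2^{-n}$, take $n_r=\lceil r^{-d-q}\rceil$ copies of the solution $rU(t,x/r)$. Center the copies at points $Lc$, where the points $c\in\T^d$ are fixed and distinct. Add them, and periodize with period $2\pi L$.

By the decay in Step 2, the resulting field is bounded in each $H^s(L\T^d)$ as $L\to\infty$. The periodized pressure gradients are curl-free with mean zero, so they are gradients. Thus the field solves the Euler equations up to cross terms, which tend to $0$ in each $H^s$. By stability, it is within $o(1)$ in $C_tH^s$, and so in $W^{1,p}$ and $C^1$, of a smooth Euler solution $u^L$.

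Since $n_rr^{d+p}\sim r^{\alpha p}$, the copies of size $r$ satisfy \eqref{layers} for large $L$. Thus $\|u^L(\cdot+y)-u^L\|_{L^p(L\T^d)}\lesssim|y|^\alpha$. Let $\lambda=2^{-n}\lambda_0$. On bounded sets around each center, the particle velocities of $u^L$ converge uniformly to those of the corresponding copy. So for large $L$, \eqref{far} gives
\[
|\{|\Delta_\tau^Nv_{u^L}|>\lambda\}|\gtrsim\sum_rn_rr^d(\lambda/r)^{-q}\ge n\lambda^{-q}.
\]
Finally, $u(t,x)=L^{-1}u^L(t,Lx)$ solves the Euler equations on $\T^d$. It satisfies
\[
M^p\lesssim L^{-d-q},\qquad\|\Delta_\tau^Nv\|_{L^{q,\infty}}^q\gtrsim nL^{-d-q}.
\]
Estimate \eqref{weak} would imply $n\lesssim1$. Since $n$ is arbitrary, this proves (iv).\qed

\appendix
\section{Appendix}

\begin{lemma}\label{parabolic}
Let $S=2^I\tau$ with an integer $I\ge0$, and let $\theta=\nu4^l$. Assume that $I\ge1$ or $\theta S\le1$. Let $\partial_tf-\nu\Delta f=F$ on $J_S\times\R^d$, where $f,F$ are periodic, integrable in time, and have spectrum in $2^{l-1}\le|\xi|\le2^{l+1}$.
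\begin{enumerate}
\item If $I\le1$ and $E_0^1(f(\cdot,y);J_S)+\tau E_0^1(F(\cdot,y);J_S)\le[y]_l^A$ for all $y$, then $E_0(f(\cdot,y);J_\tau)\lesssim[y]_l^A$.
\item Let $0<\omega\le1/S$ and $\min\{\theta,1/S\}\le C_0\omega$. Suppose that for all $y$, $0\le r\le n$ and $0\le i\le I$,
\[
E_0(f(\cdot,y);J_S)\le[y]_l^A,\qquad E_r^1(F(\cdot,y);J_{2^i\tau})\le\omega(2^i\tau\omega)^r[y]_l^A.
\]
Then $E_{n+1}(f(\cdot,y);J_\tau)\lesssim(\omega\tau)^{n+1}[y]_l^A$.
\end{enumerate}
The constants depend only on $d,A,n,C_0$.
\end{lemma}

\begin{proof}
Translate time so that $t_*=0$. Let $\mathcal K(s)$ be the kernel with symbol $e^{-\nu s|\xi|^2}(\hat\varphi_{l+1}-\hat\varphi_{l-2})(\xi)$. Integration by parts in $\xi$ gives
\begin{equation}\label{kernel}
|\partial_s^j\mathcal K(s,y)|\lesssim\theta^je^{-c\theta s}\,2^{ld}[y]_l^{-D}\qquad(\theta s\ge-1).
\end{equation}
Convolution with $2^{ld}[y]_l^{-D}$ preserves the weight $[y]_l^A$ up to a constant, so we omit the weight from now on. Duhamel's formula reads
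\[
f(t)=\mathcal K(t-s_0)*f(s_0)+\int_{s_0}^t\mathcal K(t-s)*F(s)\,ds.
\]
For (i), average over $s_0\in[-2\tau,-\tau]$ if $I=1$. If $I=0$, average over $s_0\in J_\tau$, which is allowed in \eqref{kernel} because $\theta\tau\le1$.

For (ii), write $\tau_i=2^i\tau$. Let $\Pi_i(\cdot,y)$ be the $L^2(J_{\tau_i})$-orthogonal projection of $F(\cdot,y)$ on the polynomials of degree less than $n$; it is zero if $n=0$. This projection is bounded on $L^1$. So the mean of $|F-\Pi_i|$ on $J_{\tau_i}$ is $\lesssim\omega(\omega\tau_i)^n$. By equivalence of norms on polynomials, $|\Pi_j-\Pi_{j-1}|\lesssim2^{(i-j)(n-1)}\omega(\omega\tau_j)^n$ on $J_{\tau_i}$ for $1\le j\le i$. Summing over $j$, we get
\begin{equation}\label{proj}
\sup_{J_{\tau_i}}|\Pi_i-\Pi_0|+\frac1{\tau_i}\int_{J_{\tau_i}}|F-\Pi_0|\lesssim\omega(\omega\tau_i)^n.
\end{equation}
For $r<n$, the projection fixes polynomials of degree less than $r$. Hence $|\partial_t^r\Pi_I|\lesssim S^{-r}E_r^1(F;J_S)\le\omega^{r+1}$ on $J_S$. By \eqref{proj} and $\omega S\le1$, also $|\partial_t^r\Pi_0|\lesssim\omega^{r+1}$ on $J_S$.

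For $t\in J_\tau$, write $f=f^1+f^2$ with
\[
f^1(t)=\mathcal K(t+S)*f(-S)+\int_{-S}^t\mathcal K(t-s)*\Pi_0(s)\,ds,\qquad f^2(t)=\int_{-S}^t\mathcal K(t-s)*(F-\Pi_0)(s)\,ds.
\]
Then
\[
\partial_t^{n+1}f^1=\partial_s^{n+1}\mathcal K(t+S)*f(-S)+\sum_{r<n}\partial_s^{n-r}\mathcal K(t+S)*\partial_t^r\Pi_0(-S).
\]
Either $t+S\ge S/2$ or $\theta S\le1$. In both cases $\theta^je^{-c\theta(t+S)}\lesssim\min\{\theta,1/S\}^j\lesssim\omega^j$. So $|\partial_t^{n+1}f^1|\lesssim\omega^{n+1}$.

In $f^2$, the times $s\ge-2\tau$ contribute a function of size $\lesssim(\omega\tau)^{n+1}$, by \eqref{proj}. The other times contribute a function whose derivative of order $n+1$ is
\[
\lesssim\sum_{2\le i\le I}\theta^{n+1}e^{-c\theta\tau_i/4}(\omega\tau_i)^{n+1}\lesssim\omega^{n+1}.
\]
Taylor's formula on $J_\tau$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
Let $\pi_i$ be a best approximation to $f$ of degree less than $i$, with $\pi_0=0$. Put $f_i=\pi_{i+1}-\pi_i$ for $i<n$, and $f_n=f-\pi_n$. Then $f=\sum f_i$ and $|f_i|\le2e^i\|f\|_{n,e}$. Decompose $g$ in the same way. For $r\le n$, the products $f_ig_j$ with $i+j<r$ are polynomials of degree less than $r$. The other products are bounded by $4e^r\|f\|_{n,e}\|g\|_{n,e}$. This proves the first claim in (i). The second follows by integrating an approximation to $\dot f$.

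In (ii) we may assume $r=1$ and $n\ge1$. Then $|\zeta-y|\le2E_1(\zeta)\lesssim e$ and $\|\zeta-y\|_{n,e}\lesssim1$. Expand $\Phi(t,\zeta(t))$ around $y$ to order $n-1$. The terms of the expansion are controlled by (i). The remainder is $\lesssim e^n\sup|\nabla^n\Phi|$, which suffices because $\|\cdot\|_{n,e}\le e^{-n}\|\cdot\|_{L^\infty}$.
\end{proof}

\end{document}
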